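\documentclass[a4paper,10pt]{scrartcl}
\KOMAoptions{parskip=half}
\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FT}{\mathcal{F}(T)}
\newcommand{\hrH}{\mathscr{H}}
\newcommand{\BH}{\mathscr{B}(\hrH)}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
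\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fi}{\varphi}
\newcommand{\ptr}{p_{\mathrm{Tr}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{Ratio Limits and the Martin Boundary\\ of an Arbitrary Quantum Markov Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a normal unital completely positive map on a von Neumann algebra, $\Fi$ a faithful normal state, and $0\le\psi\le c\Fi$. We prove that the linear Radon-Nikodym derivative of $\sum r^n\psi T^n$ with respect to $\sum r^n\Fi T^n$ converges strongly as $r\uparrow1$. The limit is a Martin kernel, and it converges to the boundary: its squared distance from a fixed point of $T$, which we identify, is dominated by a potential. It follows that the Poisson boundary of $T$ is the weak closure of the algebra of Martin kernels, and that every fixed point is a Poisson integral. No trace, invariant weight, modular symmetry, or transience is assumed. An example shows that boundary convergence fails in this generality for the completely positive version of the kernel.
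\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the asymptotics of discrete time quantum Markov processes which need not have a stationary state. For a classical Markov chain two theorems govern this situation. On the recurrent part the expected occupation times for two initial distributions have a limiting ratio (see \cite{co}, and \cite{bd} for Abel means). On the transient part their ratio is the Martin kernel. By the theorem of Doob and Hunt (cf.\ \cite{doob}, \cite{hunt}) it converges along almost every path, and its limits generate the Poisson boundary. We prove versions of both theorems for all quantum Markov operators.

Our framework is the potential theory of A.~G\"artner and B.~K\"ummerer \cite{gk}, which builds on \cite{fr} and \cite{uma}. They ask how far the Poisson boundary of a Markov operator $T$ (cf.\ \cite{izu}) can be made concrete. They show that it is realized on the positive recurrent part exactly if $T$ is weak* mean ergodic, and for such $T$ they obtain an abstract Poisson integral. Mean ergodicity excludes both null recurrence and escape to infinity. The results below include these cases.

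Let $T$ act on a von Neumann algebra $\cA$, let $\Fi$ be a faithful normal state, and let $0\le\psi\le c\Fi$ (both conditions will be relaxed). For $r<1$ let $K_r\in\cA$ be the self-adjoint solution of
\[
 \sum_{n=0}^\infty r^n\psi\bigl(T^n(w)\bigr)=\frac12\sum_{n=0}^\infty r^n\Fi\bigl(T^n(K_rw+wK_r)\bigr)\qquad(w\in\cA).
\]
On $\BH$ this is a Lyapunov equation between density operators. Let $K_\cB$ be the derivative of the same kind for the restrictions of $\psi$ and $\Fi$ to the Poisson boundary; it is a fixed point of $T$. Our main results, Theorems~\ref{thm:main} and~\ref{thm:poisson}, are the following.
\begin{enumerate}[label=(\Alph*)]
 \item \emph{Ratio limit theorem.} As $r\uparrow1$, the elements $K_r$ converge strongly to some $K\in\cA$.
 \item \emph{Convergence to the boundary.} The square $(K-K_\cB)^2$ is dominated by a potential. In particular, $K=K_\cB$ on the whole recurrent part. For a classical chain such a domination is equivalent to almost sure convergence.
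 \item \emph{Poisson integral.} The Poisson boundary is the weak closure of the C$^*$-algebra generated by the kernels $K$, in the representation given by the state $\lim_n\Fi T^n$. Every fixed point is recovered from its boundary value by integration against these kernels.
\end{enumerate}

Non-commutative Martin kernels were introduced by Biane \cite{bia} and studied by Collins \cite{col} for duals of compact groups. Neshveyev and Tuset \cite{nt} defined them for discrete quantum groups, and the resulting boundaries have been computed in important cases (see, e.g., \cite{nt}, \cite{vv}, \cite{mn}). Convergence to the boundary was formulated for that setting in \cite{ntsurvey} and established by Jordans \cite{jor} for the dual of $SU_q(2)$. For discrete quantum groups $T$ commutes with the modular group of a Haar weight and the Green function of the base point is central, so that it is clear how to divide by it. The maximal and individual ergodic theorems in \cite{jx} likewise rest on a subinvariant trace or state.

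Our subject is the general operator, for which none of this structure is present. To our knowledge no Martin kernel has been proposed for it, not even on $\BH$. The choice of the quotient matters here: for the symmetric quotient $\rho^{-1/2}\sigma\rho^{-1/2}$ of two Green densities, which keeps the kernel completely positive, statement (B) is false (Example~\ref{exmp:symmetric}). Moreover, there is no state preserving conditional expectation with which the classical time reversal argument could be run. We use instead an energy inequality which needs positivity only. It controls $K-K_\cB$ but not its square. To reach the square we apply it to $2\times2$ matrices, recover Connes cocycles from the off-diagonal entries, and exploit that they are unitary.

The plan is as follows. Section~\ref{sec:prelim} fixes notation and recalls the classical picture. In Section~\ref{sec:wiener} boundary values are defined by means of potentials. Section~\ref{sec:energy} contains the energy estimate, and (A) and (B) are proven in Section~\ref{sec:main}. Section~\ref{sec:poisson} is devoted to (C) and to examples.

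\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $\cA$ is a von Neumann algebra and $T:\cA\to\cA$ is a \emph{Markov operator}, i.e.\ normal, unital, and completely positive. Its fixed space is $\FT$. Functionals are normal unless stated otherwise. We write $\omega T$ for composition and put $\omega_n:=\omega T^n$. The symbol $\circ$ is reserved for the Jordan product $a\circ b:=\frac12(ab+ba)$, and $|x|^2:=x^*x$. Further,
\[
 G_r\omega:=\sum_{n=0}^\infty r^n\omega_n\quad(0\le r<1),\qquad S_L:=\frac1L\sum_{n=0}^{L-1}T^n .
\]
We fix a state $\Fi$ which is \emph{generating}, i.e.\ the family $(\Fi_n)_{n\ge0}$ is faithful. Every faithful state is generating. An arbitrary state $\Fi$ is generating for the compression of $T$ to the subharmonic projection $\bigvee_n\supp\Fi_n$.

An element $y\ge0$ is \emph{superharmonic} if $T(y)\le y$. Then $T^n(y)$ decreases to some $y_\infty\in\FT$. By the Riesz decomposition theorem \cite[Thm.\,3.3]{gk}, $y_\infty=0$ if and only if $y$ is a \emph{potential}, i.e.\ $y=\sum_nT^n(x)$ for some $x\ge0$; such an $x$ is called \emph{$T$-summable}. The \emph{maximal transient projection} $\ptr$ is the supremum of the supports of all potentials, and also the supremum of all $T$-summable projections \cite[Thm.\,4.2]{gk}. Its complement $\ptr^\bot$ is the recurrent part.

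If $z$ is positive and invertible, then (cf.\ \cite{choi})
\begin{equation}\label{eq:choi}
 T(a^*z^{-1}a)\ge T(a)^*\,T(z)^{-1}\,T(a)\qquad(a\in\cA).
\end{equation}
For $a,b\in\FT$ the strong limit $a\diamond b:=\lim_nT^n(ab)$ is the Choi-Effros product. With this product and with the norm, order, and weak* topology of $\cA$, the space $\FT$ is a von Neumann algebra (cf.\ \cite{ce}, \cite{izu}, \cite{izudil}). It is called the \emph{Poisson boundary}, and we denote it by $\cB$. The restriction of a functional $\omega$ to $\cB$ is written $\omega_\cB$. The state $\Fi_\cB$ is faithful because $\Fi$ is generating. By the Schwarz inequality, $a^*\diamond a-a^*a$ is a potential for every $a\in\FT$.

\begin{lem}\label{lem:mult}
Let $a\in\FT$ and $w\in\cA$. For every state $\omega$ and every $n\ge0$,
\[
 \bigl|\omega\bigl(T^n(a^*w)-a^*T^n(w)\bigr)\bigr|^2\le\norm{w}^2\,\omega(a^*\diamond a-a^*a).
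\]
If $T^n(w)\to h$ weak*, then $T^n(a^*w)\to a^*\diamond h$ and $T^n(wa)\to h\diamond a$ weak*.
\end{lem}

\begin{proof}
The estimate follows from the Cauchy-Schwarz inequality for the positive form $(x,y)\mapsto\omega(T^n(x^*y)-T^n(x)^*T^n(y))$. Apply it to $\omega_k$, let $n\to\infty$ and then $k\to\infty$. This gives the first limit, and the second follows by taking adjoints.
\end{proof}

We divide functionals by means of Sakai's linear Radon-Nikodym theorem \cite[Prop.\,1.24.4]{sak}: if $0\le\kappa\le\mu$, there is $0\le x\le\Eins$ with
\[
 \kappa(w)=\mu(x\circ w)\qquad(w\in\cA).
\]
Hence for hermitian $\kappa$ with $\pm\kappa\le c\mu$ there is a self-adjoint solution with $\norm x\le c$. If $\mu$ is faithful, the solution is unique and we denote it by $\kappa/\mu$. The map $\kappa\mapsto\kappa/\mu$ is linear and positive, and
\begin{equation}\label{eq:sym}
 \nu(\kappa/\mu)=\mu\bigl((\nu/\mu)\circ(\kappa/\mu)\bigr)=\kappa(\nu/\mu).
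\end{equation}
Recall that the states dominated by a multiple of a faithful $\mu$ are norm dense among all states.

Let $\cD$ be the real vector space of hermitian functionals $\psi$ such that $\pm\psi\le c(\Fi_0+\dots+\Fi_N)$ for some $c$ and $N$. It is invariant under $\psi\mapsto\psi T$ and spanned by its positive elements. It is norm dense in the hermitian functionals, since the supports of $\Fi_0+\dots+\Fi_N$ increase to $\Eins$. For $\frac12\le r<1$ the functional
\[
 \mu_r:=G_r\Fi
\]
is faithful and $G_r\Fi_n\le2^n\mu_r$. Thus for $\psi\in\cD$ there is a constant $c$, independent of $r$, with $\pm G_r\psi\le c\mu_r$. Restriction to $\FT$ gives $\pm\psi_\cB\le c\Fi_\cB$.

\begin{defn}
For $\psi\in\cD$ and $\frac12\le r<1$ we set
\[
 K_r(\psi):=G_r\psi/\mu_r\in\cA,\qquad K_\cB(\psi):=\psi_\cB/\Fi_\cB\in\FT,
\]
where the second quotient is formed in the von Neumann algebra $\cB$.
\end{defn}

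By the definition of $\diamond$, any quotient $b=\omega/\Fi_\cB$ in $\cB$ satisfies
\begin{equation}\label{eq:bdquot}
 \omega(h)=\lim_{k\to\infty}\Fi_k(b\circ h)\qquad(h\in\FT).
\end{equation}

\subsection*{The Classical Picture}

Let $(X_n)$ be an irreducible Markov chain on a countable set $\Omega$ with $n$-step transition probabilities $t^{(n)}_{ij}$, let $\cA=\ell^\infty(\Omega)$, and let $\Fi=\delta_o$ for a base point $o$ (see \cite{rev} for details). Then
\[
 K_r(\delta_i)(j)=\frac{\sum_nr^nt_{ij}^{(n)}}{\sum_nr^nt_{oj}^{(n)}} .
\]
As $r\uparrow1$ this tends to $1$ if the chain is recurrent and to the Martin kernel $K(i,j)$ if it is transient. In the second case $K(i,X_n)$ converges almost surely to the density of the exit distribution from $i$ with respect to the one from $o$.

Almost sure convergence can be expressed without paths: a bounded function $f\ge0$ satisfies $f(X_n)\to0$ almost surely if and only if it is dominated by a potential. Indeed, for a potential $y$ the supermartingale $y(X_n)$ tends to zero. Conversely, if $f(X_n)\to0$ then $y(i):=\mathbb E_i\sup_nf(X_n)$ is a potential above $f$. This is the formulation which we carry over.

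\section{Potentials and Boundary Values}\label{sec:wiener}

The following notion is modelled on the Wiener functions of classical potential theory (cf.\ \cite{cc}).

\begin{defn}
An element $x\in\cA$ has the \emph{boundary value} $b\in\FT$ if $|x-b|^2+|x^*-b^*|^2$ is dominated by a potential. The set of all elements which have a boundary value is denoted by $\cW$.

A self-adjoint $d\in\cA$ is \emph{negligible} if for every $\eps>0$ there is a superharmonic $y$ with $\pm d\le y$ and $\Fi(y_\infty)<\eps$. We write $\cN$ for the space of all elements with negligible real and imaginary parts.
\end{defn}

If $x$ has the boundary value $b$, then $\omega_n(|x-b|^2)\to0$ for every state $\omega$. Negligibility is an auxiliary notion. Note that $\pm d\le y$ does not bound $d^2$ by a multiple of $y$.

\begin{lem}\label{lem:negl}
\begin{enumerate}[label=(\alph*)]
 \item $\cN$ is norm closed, and $T^n(d)\to0$ weak* for $d\in\cN$.
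 \item An element $f\ge0$ is negligible if and only if it is dominated by a potential.
 \item If $d\in\cN$ and $b\in\FT$, then $bd\in\cN$ and $db\in\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Closedness holds because positive multiples of $\Eins$ are superharmonic. If $\pm d\le y$ with $y$ superharmonic and $0\le\psi\in\cD$, then $\limsup_n|\psi_n(d)|\le\psi(y_\infty)\le c\,\Fi(y_\infty)$. Now use the density of $\cD$.

(b) One direction is trivial. Let $f\ge0$ be negligible. For $i\ge1$ choose superharmonic $y_i\ge f+4^{-i}\Eins$ with $\Fi((y_i)_\infty)\le2\cdot4^{-i}$. For positive invertible $a,b$ the parallel sum $a:b=(a^{-1}+b^{-1})^{-1}=a-a(a+b)^{-1}a$ is monotone in both arguments, and $T(a:b)\le T(a):T(b)$ by \eqref{eq:choi}. Hence the decreasing sequence
\[
 z_n:=\Bigl(\sum_{i=1}^n2^{-i}y_i^{-1}\Bigr)^{-1}\ge f+4^{-n}\Eins
\]
consists of superharmonic elements. Its limit $z$ is superharmonic, and $f\le z\le2^iy_i$ for all $i$. Thus $\Fi(z_\infty)=0$, and $z$ is a potential.

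(c) It suffices to show that $\re(b^*d)$ is negligible for self-adjoint $d\in\cN$ and all $b\in\FT$. Let $\pm d\le y$ with $y$ superharmonic and $\Fi(y_\infty)<\eps$. Put $a:=(\Eins+y)^{-1}$. By \eqref{eq:choi} we have $T(b^*ab)\ge b^*ab$ and $T(a)\ge a$. Therefore $\Eins-a$ and
\[
 y':=b^*\diamond b-b^*ab=(b^*\diamond b-b^*b)+b^*(\Eins-a)b
\]
are superharmonic. The element $h:=(\Eins-a)_\infty$ satisfies $0\le h\le\Eins$ and $\Fi(h)<\eps$, and $y'_\infty=b^*\diamond h\diamond b$ by Lemma~\ref{lem:mult}. Since $\Fi_\cB$ is faithful, $h$ tends to zero $\sigma$-strongly in $\cB$ as $\eps\to0$. So $\Fi(y'_\infty)\to0$.

Write $d=y^{1/2}vy^{1/2}$ with $\norm v\le1$. Then
\[
 b^*d=(y^{1/2}ab)^*(vy^{1/2})+\bigl((\Eins-a)^{1/2}b\bigr)^*\bigl((\Eins-a)^{1/2}d\bigr),
\]
and since $aya\le\Eins$, we obtain for every $\delta>0$
\[
 \pm2\re(b^*d)\le\delta\bigl(\norm b^2+\norm d^2\bigr)\Eins+\delta^{-1}(y+y').
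\]
The right hand side is superharmonic. Choose first $\delta$ and then $\eps$ small.
\end{proof}

\begin{thm}\label{thm:wiener}
\begin{enumerate}[label=(\alph*)]
 \item $\cW$ is a C$^*$-subalgebra of $\cA$ containing $\FT$. The boundary value of $x\in\cW$ is the weak* limit $\partial x$ of $T^n(x)$, and $\partial:\cW\to\cB$ is a *-homomorphism.
 \item For $x\in\cW$ we have $(x-\partial x)\,\ptr^\bot=0=\ptr^\bot\,(x-\partial x)$.
 \item If $\norm x\le1$ and $x-b\in\cN$ for a unitary $b$ of $\cB$, then $x\in\cW$ and $\partial x=b$.
\end{enumerate}
\end{thm}

On the C$^*$-algebra generated by $\FT$ the homomorphism in (a) goes back to \cite{ce}.

\begin{proof}
(a) By Lemma~\ref{lem:negl}(b), $\cW=\FT+\cW_0$ with $\cW_0:=\{w\mid w^*w,\,ww^*\in\cN\}$. Clearly $\cW_0$ is a norm closed *-subalgebra which contains all potentials. It lies in $\cN$, because $\pm2\re w\le\delta\Eins+\delta^{-1}w^*w$. By Lemma~\ref{lem:negl}(a) the boundary value is therefore $\lim_nT^n(x)$. In particular, $\partial$ is contractive and $\cW$ is norm closed.

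For $a\in\FT$ and $w\in\cW_0$ we have $|aw|^2\le\norm a^2|w|^2$, and $aww^*a^*\in\cN$ by Lemma~\ref{lem:negl}(c). So $aw\in\cW_0$, and likewise $wa\in\cW_0$. For $a,b\in\FT$, polarization shows that $ab-a\diamond b$ is a linear combination of potentials, hence in $\cW_0$. Thus $\cW$ is an algebra and $\partial$ is multiplicative.

(b) Every potential is supported by $\ptr$.

(c) For $d:=x-b$ we have
\[
 0\le d^*d=x^*x-b^*b-2\re(b^*d)\le(b^*\diamond b-b^*b)-2\re(b^*d).
\]
The right hand side is negligible by Lemma~\ref{lem:negl}(c), hence so is $d^*d$. The same argument applies to $x^*$.
\end{proof}

\section{The Energy Estimate}\label{sec:energy}

In this section we show that $K_r(\psi)-K_\cB(\psi)$ becomes negligible as $r\uparrow1$. We test it against the sets
\[
 \Sigma(r,m):=\Bigl\{\nu\ge0\ \Bigm|\ G_r\nu\le\sum_{n\ge m}r^n\Fi_n\Bigr\}\qquad(\tfrac12\le r<1,\ m\ge0).
\]
Classically these consist of the distributions of the discounted chain at stopping times not smaller than $m$ (cf.\ \cite{rost}). Every $\nu\in\Sigma(r,m)$ satisfies $\nu\le\sum_{n\ge m}r^n\Fi_n\le\mu_r$ and $\nu_\cB\le\Fi_\cB$.

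For self-adjoint $a,a'$ put $\Gamma(a,a'):=T(a\circ a')-T(a)\circ T(a')$, so that $\Gamma(a,a)\ge0$. We use the positive symmetric forms
\[
 \cE_r(a,a'):=\Fi(a\circ a')+\sum_{n=0}^\infty r^{n+1}\Fi_n\Gamma(a,a'),\qquad
 \cE^{(k)}(a,a'):=\Fi(a\circ a')+\sum_{n<k}\Fi_n\Gamma(a,a').
\]
From $\mu_r=\Fi+r\mu_rT$ and by telescoping, respectively, we get
\begin{align}
 \cE_r(a,a')&=\mu_r(a\circ a')-r\mu_r\bigl(T(a)\circ T(a')\bigr),\label{eq:Er}\\
 \Fi_k(a\circ a')&=\cE^{(k)}(a,a')+\sum_{n<k}\Fi_n\bigl(T(a)\circ T(a')-a\circ a'\bigr).\label{eq:Ek}
\end{align}
The next lemma is an analogue of the classical energy inequality for potentials (see, e.g., \cite{dm}).

\begin{lem}\label{lem:energy}
Let $\nu\in\Sigma(r,m)$, $R:=\nu/\mu_r$, and $s:=\sum_nr^nT^n(R)$. Then $0\le R\le\Eins$, and for all $\psi\in\cD$ and all self-adjoint $b\in\FT$
\[
 \psi(s)=\nu\bigl(K_r(\psi)\bigr),\qquad\cE_r(b,s)=\nu(b),\qquad\cE_r(s,s)\le2 .
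\]
\end{lem}

\begin{proof}
By \eqref{eq:sym}, $\psi(s)=G_r\psi(R)=\nu(K_r(\psi))$. Since $rT(s)=s-R$, \eqref{eq:Er} gives $\cE_r(b,s)=\mu_r(b\circ R)=\nu(b)$. Using $r\ge r^2$ it also gives
\[
 \cE_r(s,s)\le\mu_r(s^2)-\mu_r\bigl((s-R)^2\bigr)\le2\mu_r(R\circ s)=2\nu(s).
\]
As $R\ge0$, we have $\nu(s)=G_r\nu(R)\le\mu_r(R)=\nu(\Eins)\le1$.
\end{proof}

\begin{lem}\label{lem:local}
Let $r_j\to1$, $m_j\to\infty$, and $\nu_j\in\Sigma(r_j,m_j)$. Then $\Fi_n(\nu_j/\mu_{r_j})\to0$ for every $n$.
\end{lem}

\begin{proof}
Put $Q_r:=\Fi_n/\mu_r$, so $0\le Q_r\le2^n\Eins$. For $r<r'$ we have $\mu_r\le\mu_{r'}$, hence $\mu_r(Q_{r'})\le1$ and
\[
 \mu_r\bigl((Q_r-Q_{r'})^2\bigr)=\Fi_n(Q_r)-2\Fi_n(Q_{r'})+\mu_r(Q_{r'}^2)\le\Fi_n(Q_r)-\Fi_n(Q_{r'}).
\]
In particular, $\Fi_n(Q_r)$ decreases to a limit. Let $Q\ge0$ be a weak* cluster point of $Q_{r'}$ as $r'\uparrow1$. Then $\sum_k\Fi_k(Q)\le1$. By weak* lower semicontinuity of $a\mapsto\mu_r(a^*a)$ we also get $\mu_r((Q_r-Q)^2)\to0$ as $r\uparrow1$. Therefore
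\[
 \Fi_n(\nu_j/\mu_{r_j})=\nu_j(Q_{r_j})\le\mu_{r_j}\bigl((Q_{r_j}-Q)^2\bigr)^{1/2}+\sum_{k\ge m_j}\Fi_k(Q)\longrightarrow0 .\qedhere
\]
\end{proof}

For the next two statements fix $\psi\in\cD$ with $\pm\psi\le c(\Fi_0+\dots+\Fi_N)$ and put
\[
 b:=K_\cB(\psi),\qquad\delta_k:=\Fi_k(b\diamond b-b^2)=\sum_{n\ge k}\Fi_n\Gamma(b,b).
\]
Then $\delta_k\to0$. For $L>N$ we have $\pm\psi S_L\le2c(N+1)\,\Fi S_{L+N}$. So there is a bounded sequence of self-adjoint elements $z_L$ with
\begin{equation}\label{eq:zL}
 \psi S_L(w)=\Fi S_{L+N}(z_L\circ w)\qquad(w\in\cA).
\end{equation}

\begin{lem}\label{lem:cesaro}
We have $\Fi S_{L+N}\bigl((z_L-b)^2\bigr)\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
With $w_L:=z_L-b$ the quantity in question equals
\[
 \psi S_L(w_L)-\Fi S_{L+N}(b\circ w_L).
\]
Along any free ultrafilter, $S_L(w_L)$ and $S_{L+N}(w_L)$ have the same weak* limit $h\in\FT$, and the first term tends to $\psi(h)$. For fixed $k$ we have $\norm{\Fi S_{L+N}-\Fi_kS_{L+N}}\to0$, and Lemma~\ref{lem:mult} gives
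\[
 \bigl|\Fi_kS_{L+N}(b\circ w_L)-\Fi_k\bigl(b\circ S_{L+N}(w_L)\bigr)\bigr|\le\norm{w_L}\,\delta_k^{1/2}.
\]
So the limit of the second term differs from $\Fi_k(b\circ h)$ by at most $\delta_k^{1/2}\sup_L\norm{w_L}$. Letting $k\to\infty$, we see from \eqref{eq:bdquot} that it equals $\psi(h)$, too.
\end{proof}

\begin{prop}\label{prop:stopped}
If $r_j\to1$, $m_j\to\infty$, and $\nu_j\in\Sigma(r_j,m_j)$, then
\[
 \nu_j\bigl(K_{r_j}(\psi)-K_\cB(\psi)\bigr)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Let $R_j$ and $s_j$ belong to $\nu_j$ as in Lemma~\ref{lem:energy}. Put $h_j:=(\nu_j)_\cB/\Fi_\cB\in\FT$, so $0\le h_j\le\Eins$, and $t_j:=s_j-h_j$. By \eqref{eq:sym} in $\cB$ we have $\nu_j(b)=\psi(h_j)$. Thus we have to show that $\psi(t_j)\to0$.

\emph{Step 1: The $t_j$ are asymptotically fixed.} The energy bound gives $\Fi(s_j^2)\le2$ and $\Fi_n\Gamma(s_j,s_j)\le2^{n+2}$. Since
\[
 \Fi_{n+1}(s_j^2)=\Fi_n\Gamma(s_j,s_j)+r_j^{-2}\Fi_n\bigl((s_j-R_j)^2\bigr),
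\]
induction shows that for each $n$ the numbers $\Fi_n(s_j^2)$ and $\Fi_n(T(s_j)^2)$ are bounded in $j$. Now $t_j-T(t_j)=R_j-(1-r_j)T(s_j)$, and $\Fi_n(R_j^2)\le\Fi_n(R_j)\to0$ by Lemma~\ref{lem:local}. Hence
\begin{equation}\label{eq:almostfixed}
 \lim_j\Fi_n\bigl((t_j-T(t_j))^2\bigr)=0\qquad\text{for every }n.
\end{equation}

\emph{Step 2: For every $k$ we have}
\begin{equation}\label{eq:twobounds}
 \limsup_j\Fi_k(t_j^2)\le9,\qquad\limsup_j|\Fi_k(b\circ t_j)|\le3\,\delta_k^{1/2}.
\end{equation}
By \eqref{eq:Ek} and Step 1 we may replace $\Fi_k(t_j^2)$ by $\cE^{(k)}(t_j,t_j)$ and $\Fi_k(b\circ t_j)$ by $\cE^{(k)}(b,t_j)$. The first bound follows from $\cE^{(k)}(s_j,s_j)\le2r_j^{-k}$ and $\cE^{(k)}(h_j,h_j)=\Fi_k(h_j^2)\le1$. For the second we express $\nu_j(b)$ in two ways, by Lemma~\ref{lem:energy} and by \eqref{eq:bdquot} and \eqref{eq:Ek}:
\[
 \Fi(b\circ s_j)+\sum_{n=0}^\infty r_j^{n+1}\Fi_n\Gamma(b,s_j)=\nu_j(b)=\Fi(b\circ h_j)+\sum_{n=0}^\infty\Fi_n\Gamma(b,h_j).
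\]
By the Cauchy-Schwarz inequality the terms with $n\ge k$ contribute at most $(2\delta_k)^{1/2}$ in modulus on the left and $\delta_k^{1/2}$ on the right. The finitely many remaining terms are bounded in $j$, and $r_j^{n+1}\to1$. This proves \eqref{eq:twobounds}.

\emph{Step 3.} For self-adjoint $w$ we have $|\psi_n(w)|\le c\sum_{i\le N}\Fi_{n+i}(w^2)^{1/2}$. So \eqref{eq:almostfixed} implies $\psi(t_j)-\psi S_L(t_j)\to0$ for each $L$. By \eqref{eq:zL},
\[
 \psi S_L(t_j)=\Fi S_{L+N}\bigl((z_L-b)\circ t_j\bigr)+\Fi S_{L+N}(b\circ t_j),
\]
and \eqref{eq:twobounds} yields
\[
 \limsup_j|\psi(t_j)|\le3\,\Fi S_{L+N}\bigl((z_L-b)^2\bigr)^{1/2}+\frac{3}{L+N}\sum_{k<L+N}\delta_k^{1/2}.
\]
The right hand side tends to zero as $L\to\infty$ by Lemma~\ref{lem:cesaro}.
\end{proof}

To produce superharmonic majorants we use the duality between reduced functions and balayage (cf.\ \cite{dm}), followed by an operator monotone truncation.

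\begin{lem}\label{lem:duality}
Let $0\le r<1$, let $\omega$ be a positive functional, and let $d=d^*$ with $\norm d\le C$, where $C>0$. Suppose that
\[
 \sup\{\nu(d)\mid\nu\ge0,\ G_r\nu\le G_r\omega\}<\beta .
\]
Then for every $A\ge2C$ there is $y\in\cA$ with
\[
 0\le y\le A\Eins,\qquad rT(y)\le y,\qquad\omega(y)<\beta,\qquad d\le y+\tfrac{2C^2}{A}\Eins .
\]
\end{lem}

\begin{proof}
The function $p(a,a'):=\inf\{\omega(y)\mid y\ge a,\ y-rT(y)\ge a'\}$ on pairs of self-adjoint elements is finite and sublinear. By the Hahn-Banach theorem there are real linear functionals $\nu,\rho$, not a priori normal, with $\nu(a)+\rho(a')\le p(a,a')$ and $\nu(d)=p(d,0)$. They are positive, since $p(-a,-a')\le0$ for $a,a'\ge0$. For $w\ge0$ and $y=\sum_nr^nT^n(w)$ we get
\[
 G_r\nu(w)\le\nu(y)+\rho(w)\le p(y,w)\le\omega(y)=G_r\omega(w).
\]
In particular, $\nu\le G_r\omega$ is normal, and so $p(d,0)<\beta$. Choose $y_0\ge d$ with $rT(y_0)\le y_0$ and $\omega(y_0)<\beta$. Then $y_0\ge\lim_nr^nT^n(y_0)=0$.

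The function $g(t):=At/(A+t)$ is operator monotone on $]{-A},\infty[$. It satisfies $g(t)\le t$ there, $g(t)\ge t-2C^2/A$ on $[-C,C]$, and $rg(t)\le g(rt)$ for $t\ge0$. By \eqref{eq:choi}, $T(g(y_0))\le g(T(y_0))$. Hence $rT(g(y_0))\le g(rT(y_0))\le g(y_0)$, and $y:=g(y_0)$ has all the required properties.
\end{proof}

\begin{cor}\label{cor:weak}
If $\psi\in\cD$ and $x$ is a weak* cluster point of $K_r(\psi)$ as $r\uparrow1$, then $x-K_\cB(\psi)$ is negligible.
\end{cor}

\begin{proof}
The elements $d_r:=K_r(\psi)-K_\cB(\psi)$ have norm at most some $C>0$. Let $\eps>0$. By Proposition~\ref{prop:stopped} there is $m$ such that $\sup\{|\nu(d_r)|\mid\nu\in\Sigma(r,m)\}<\eps$ for all $r$ close to $1$. Apply Lemma~\ref{lem:duality} to $\omega=r^m\Fi_m$ and $\pm d_r$, with a fixed $A\ge2C$ such that $2C^2/A\le\eps$. Passing to weak* limits along a subnet on which $K_r(\psi)\to x$, we obtain superharmonic $y_\pm$ with $\Fi_m(y_\pm)\le\eps$ and $\pm(x-K_\cB(\psi))\le y_\pm+\eps\Eins$. For $y:=y_++y_-+\eps\Eins$ we have $\Fi(y_\infty)\le\Fi_m(y)\le3\eps$.
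\end{proof}

\section{Ratio Limits and Convergence to the Boundary}\label{sec:main}

In order to apply Theorem~\ref{thm:wiener}(c) we express quotients linearly through unitaries and, conversely, these unitaries linearly through quotients of $2\times2$ matrices. The passage to matrices follows Connes' construction of his cocycle (cf.\ \cite[Sec.\,VIII.3]{tak}). The first two lemmas hold in any von Neumann algebra and do not involve $T$.

\begin{lem}\label{lem:sylvester}
Let $\alpha,\beta$ be faithful positive functionals, and let $0\le\kappa\le c_1\alpha$ and $\kappa\le c_2\beta$.
\begin{enumerate}[label=(\alph*)]
 \item There is a unique $y\in\cA$ with
 \begin{equation}\label{eq:sylvester}
  \alpha(yw)+\beta(wy)=2\kappa(w)\qquad(w\in\cA).
 \end{equation}
 It is the $(1,2)$ entry of $\tilde\kappa/(\alpha\oplus\beta)\in M_2\otimes\cA$, where $\tilde\kappa(W):=\kappa(W_{12}+W_{21})$ and $(\alpha\oplus\beta)(W):=\alpha(W_{11})+\beta(W_{22})$.
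 \item We have $\norm y\le\sqrt{c_1c_2}$. If $\alpha\le\alpha'\le(1+\theta)\alpha$ and $y'$ is the solution with $\alpha'$ in place of $\alpha$, then $\norm{y'-y}\le\theta\sqrt{c_1c_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quotient exists because $\pm\tilde\kappa\le\kappa\oplus\kappa$. Its defining equation, for a matrix whose only non-zero entry is $W_{21}=w$, is \eqref{eq:sylvester}. For uniqueness put $w=y^*$ in the homogeneous equation.

(b) Let $\nu$ be a state dominated by a multiple of $\beta$. Put $R:=\nu/\beta\ge0$ and $X:=\alpha(yRy^*)$. The real part of \eqref{eq:sylvester} for $w=Ry^*$ gives
\[
 X+\nu(y^*y)\le2\,\kappa(R)^{1/2}\kappa(yRy^*)^{1/2}\le2\,(c_1c_2X)^{1/2}.
\]
Hence $\nu(y^*y)\le c_1c_2$ and $X\le4c_1c_2$. The difference $d:=y'-y$ satisfies $\alpha'(dw)+\beta(wd)=-(\alpha'-\alpha)(yw)$. With $w=Rd^*$ and $X':=\alpha'(dRd^*)$ we get in the same way $X'+\nu(d^*d)\le\theta\,(XX')^{1/2}$. So $\nu(d^*d)\le\theta^2X/4\le\theta^2c_1c_2$. Since such states $\nu$ are dense, both norm estimates follow.
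\end{proof}

We need the following facts from modular theory (see \cite[Sec.\,VIII.3, IX.3]{tak}). Let $\omega$ be a faithful positive functional with GNS vector $\xi$. For faithful positive $\alpha$ the quadratic form $a\xi\mapsto\alpha(aa^*)$ on $\cA\xi$ is closable. Its closure is the form of an injective positive self-adjoint operator $\Delta_{\alpha,\omega}$, and $\Delta_{\omega,\omega}\xi=\xi$. The \emph{Connes cocycle}
\[
 (D\alpha':D\alpha)_t=\Delta_{\alpha',\omega}^{it}\,\Delta_{\alpha,\omega}^{-it}\qquad(t\in\RR)
\]
is a unitary in $\cA$ which does not depend on $\omega$.

\begin{lem}\label{lem:cocycle}
Let $\mu$ be faithful and $0\le\kappa\le c\mu$. For $\eps>0$ and $\lambda>0$ let $y(\eps,\lambda)$ solve \eqref{eq:sylvester} with $\alpha=\lambda(\mu+\eps\kappa)$ and $\beta=\mu$, and put $u(\eps,t):=(D(\mu+\eps\kappa):D\mu)_t$. Then, for $\lambda'\ge\lambda$,
\begin{gather}
 \norm{y(\eps,\lambda)}\le c\lambda^{-1/2},\qquad\norm{y(\eps,\lambda')-y(\eps,\lambda)}\le c\,(\lambda'-\lambda)\lambda^{-3/2},\label{eq:ybounds}\\
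 \norm{y(\eps,1)-\kappa/\mu}\le\eps c^2,\label{eq:yapprox}
\end{gather}
and the following identities hold, with norm convergent integrals:
\begin{align}
 u(\eps,t)&=\Eins+\frac{i\eps\sinh\pi t}{2\pi}\int_0^\infty\lambda^{-it}\,y(\eps,\lambda)\,\frac{d\lambda}{1+\lambda},\label{eq:ufromy}\\
 y(\eps,1)&=\frac{2}{i\eps}\int_0^\infty\bigl(u(\eps,t)-u(\eps,-t)\bigr)\,\frac{dt}{\sinh\pi t}.\label{eq:yfromu}
\end{align}
\end{lem}

\begin{proof}
The estimates are instances of Lemma~\ref{lem:sylvester}(b), as $\kappa/\mu$ is the solution for $\alpha=\beta=\mu$. Let $\xi$ be the GNS vector of $\mu$, let $\Delta:=\Delta_{\mu+\eps\kappa,\mu}$, and let $q$ be its sesquilinear form. Then $u(\eps,t)\xi=\Delta^{it}\xi$. For $\eta:=\frac\eps2y(\eps,\lambda)\xi$ and $\zeta=w^*\xi$, \eqref{eq:sylvester} reads
\[
 \lambda\,q(\eta,\zeta)+\skal\eta\zeta=q(\xi,\zeta)-\skal\xi\zeta .
\]
Since $\cA\xi$ is a core for $q$, this means $\eta-\lambda^{-1}\xi=-(1+\lambda^{-1})(\lambda\Delta+1)^{-1}\xi$, i.e.
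\[
 \tfrac\eps2\,y(\eps,\lambda)\,\xi=(\Delta-1)(\lambda\Delta+1)^{-1}\xi .
\]
For $a>0$ we have the elementary integrals
\[
 a^{it}=1+\frac{i\sinh\pi t}{\pi}\int_0^\infty\lambda^{-it}\,\frac{a-1}{\lambda a+1}\,\frac{d\lambda}{1+\lambda},\qquad
 \frac{a-1}{a+1}=\frac1i\int_0^\infty\frac{a^{it}-a^{-it}}{\sinh\pi t}\,dt ,
\]
which converge uniformly for $a$ in compact subsets of $]0,\infty[$. The integral in \eqref{eq:ufromy} converges in norm by \eqref{eq:ybounds}. By the spectral theorem both sides of \eqref{eq:ufromy} agree on the separating vector $\xi$, hence they are equal. Consequently $t\mapsto u(\eps,t)$ is norm continuous and $\norm{u(\eps,t)-\Eins}\le\min\{2,\frac{\eps c}{2}|\sinh\pi t|\}$. So the integral in \eqref{eq:yfromu} converges in norm, and \eqref{eq:yfromu} follows in the same way.
\end{proof}

\begin{thm}[\textbf{Ratio limits and convergence to the boundary}]\label{thm:main}
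Let $T$ be a Markov operator on a von Neumann algebra $\cA$, let $\Fi$ be a generating state, and let $\psi\in\cD$.
\begin{enumerate}[label=(\alph*)]
 \item As $r\uparrow1$, the quotients $K_r(\psi)=G_r\psi/G_r\Fi$ converge strongly to some $K(\psi)\in\cA$.
 \item $K(\psi)$ has the boundary value $K_\cB(\psi)=\psi_\cB/\Fi_\cB$, i.e.\ $\bigl(K(\psi)-K_\cB(\psi)\bigr)^2$ is dominated by a potential.
 \item If $\psi\ge0$ and $t\in\RR$, then $(DG_r(\Fi+\psi):DG_r\Fi)_t$ converges strongly to a unitary in $\cW$ whose boundary value is $(D(\Fi+\psi)_\cB:D\Fi_\cB)_t$.
\end{enumerate}
\end{thm}

\begin{proof}
By linearity we may assume $\psi\ge0$. Choose $c$ with $G_r\psi\le c\mu_r$ for all $r\in[\frac12,1[$. Lemma~\ref{lem:cocycle} yields elements $y_r(\eps,\lambda)$, $u_r(\eps,t)$ for the pair $(\mu_r,G_r\psi)$ on $\cA$, and $y_\cB(\eps,\lambda)$, $u_\cB(\eps,t)$ for the pair $(\Fi_\cB,\psi_\cB)$ on $\cB$.

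Fix an ultrafilter on $[\frac12,1[$ which converges to $1$. Let $K$, $y(\eps,\lambda)$, and $u(\eps,t)$ be the weak* limits of $K_r(\psi)$, $y_r(\eps,\lambda)$, and $u_r(\eps,t)$ along it. The bounds and moduli of continuity of the integrands in \eqref{eq:ufromy} and \eqref{eq:yfromu} do not depend on $r$, so both integrals are approximated by Riemann sums uniformly in $r$. Hence \eqref{eq:ybounds}--\eqref{eq:yfromu} remain true for the limits, with $K$ in place of $\kappa/\mu$.

\emph{Step 1: $y(\eps,\lambda)-y_\cB(\eps,\lambda)\in\cN$.} Consider the Markov operator $\id_2\otimes T$ on $M_2\otimes\cA$. Its Poisson boundary is $M_2\otimes\cB$. The functional $\Phi:=\lambda(\Fi+\eps\psi)\oplus\Fi$ is a multiple of a generating state. Since $\pm\tilde\psi\le\psi\oplus\psi$, the functional $\tilde\psi$ belongs to the corresponding space $\cD$. By Corollary~\ref{cor:weak} the self-adjoint matrix
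\[
 Z:=\lim_r\,(G_r\tilde\psi/G_r\Phi)-\tilde\psi_{M_2\otimes\cB}/\Phi_{M_2\otimes\cB}
\]
is negligible for $\id_2\otimes T$, where the limit is taken along our ultrafilter. By Lemma~\ref{lem:sylvester}(a) we have $Z_{12}=y(\eps,\lambda)-y_\cB(\eps,\lambda)$. Suppose that $\pm Z\le Y$ with $Y$ superharmonic. Compression with the vectors $(1,z)$ and $(1,-z)$, $|z|=1$, gives
\[
 \pm2\re(zZ_{12})\le Y_{11}+Y_{22}.
\]
The right hand side is superharmonic for $T$, and $\Fi((Y_{11}+Y_{22})_\infty)\le\max\{1,\lambda^{-1}\}\,\Phi(Y_\infty)$. Thus $Z_{12}\in\cN$.

\emph{Step 2: Boundary values.} As $\cN$ is norm closed, \eqref{eq:ufromy} and Step 1 give $u(\eps,t)-u_\cB(\eps,t)\in\cN$. Here $u(\eps,t)$ is a contraction and $u_\cB(\eps,t)$ is a unitary of $\cB$. By Theorem~\ref{thm:wiener}(c), $u(\eps,t)\in\cW$ and $\partial u(\eps,t)=u_\cB(\eps,t)$. As $\cW$ is norm closed and $\partial$ is contractive, \eqref{eq:yfromu} shows that $y(\eps,1)\in\cW$ with boundary value $y_\cB(\eps,1)$. Letting $\eps\to0$ in \eqref{eq:yapprox}, we obtain $K\in\cW$ and $\partial K=K_\cB(\psi)$.

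It remains to show that the limits exist strongly and without an ultrafilter. For bounded nets this does not depend on the representation, so we let $\cA$ act on the GNS space $\hrH$ of $\omega:=\mu_{1/2}$, with vector $\xi$. Fix $\eps$ and $t$ and omit them from the notation.

\emph{Step 3: The transient part.} Let $q_r$ and $q_r'$ be the closed forms of $\Delta_r:=\Delta_{\mu_r,\omega}$ and $\Delta'_r:=\Delta_{\mu_r+\eps G_r\psi,\omega}$. Both increase with $r$, and $q_r\le q_r'\le(1+\eps c)q_r$. So the closure $\hrH_0$ of $\{\zeta\mid\sup_rq_r(\zeta,\zeta)<\infty\}$ is the same for both families. If $e$ is a $T$-summable projection and $a\in\cA$, then
\[
 q_r(ea\xi,ea\xi)=\mu_r(eaa^*e)\le\norm a^2\,\Fi\Bigl(\sum\nolimits_nT^n(e)\Bigr).
\]
Hence $\ptr\hrH\subseteq\hrH_0$.

By the monotone convergence theorem for closed forms \cite[Sec.\,3 and 4]{sim}, $(1+\Delta_r)^{-1}$ converges strongly to $(1+\Delta)^{-1}\oplus0$, where $\Delta$ is the positive self-adjoint operator on $\hrH_0$ with form $\sup_rq_r$. It is injective because $\sup_rq_r\ge q_{1/2}$. Thus $f(\Delta_r)\to f(\Delta)\oplus0$ strongly for continuous $f$ with compact support in $]0,\infty[$. Applying this to $f(a)$ and $a^{is}f(a)$, we see that $\Delta_r^{is}\zeta\to\Delta^{is}\zeta$ for $s\in\RR$ and $\zeta\in f(\Delta)\hrH_0$, hence for all $\zeta\in\hrH_0$. The same holds for $\Delta_r'$. Therefore $u_r\zeta=(\Delta_r')^{it}\Delta_r^{-it}\zeta$ and $u_r^*\zeta$ converge in norm for $\zeta\in\hrH_0$. So on $\ptr\hrH$ the operators $u$ and $u^*$ are isometric and independent of the ultrafilter.

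\emph{Step 4: The recurrent part.} By Step 2 and Theorem~\ref{thm:wiener}(b), $u$ and $u^*$ coincide with $u_\cB$ and $u_\cB^*$ on $\ptr^\bot\hrH$. They are isometric there, because $\Eins-u_\cB^*u_\cB$ and $\Eins-u_\cB u_\cB^*$ are potentials.

Altogether $u$ does not depend on the ultrafilter, i.e.\ $u_r\to u$ weak* as $r\uparrow1$. The positive operators $\Eins-u^*u$ and $\Eins-uu^*$ vanish on $\ptr\hrH$ and on $\ptr^\bot\hrH$. So $u$ is unitary and the convergence is strong. For $\eps=1$ this completes the proof of (c). By \eqref{eq:yfromu} and dominated convergence, $y_r(\eps,1)$ converges strongly for every $\eps>0$. Since \eqref{eq:yapprox} is uniform in $r$, so does $K_r(\psi)$. This proves (a), and (b) is contained in Step 2.
\end{proof}

On the recurrent part, be it positive or null recurrent, Theorem~\ref{thm:wiener}(b) identifies the limit.

\begin{cor}\label{cor:recurrent}
For $\psi\in\cD$ we have $K(\psi)\,\ptr^\bot=K_\cB(\psi)\,\ptr^\bot$. If $\ptr=0$, then $G_r\psi/G_r\Fi$ converges strongly to $\psi_\cB/\Fi_\cB$. If in addition $\FT=\CC\Eins$, the limit is $\psi(\Eins)\Eins$.
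\end{cor}

If $\ptr=0$, the product $\diamond$ is the product of $\cA$, so that $\FT$ is a subalgebra (cf.\ \cite{gir}).

\begin{rem}
The condition $\psi\in\cD$ is a normalization rather than a restriction on the states which can be compared: for an arbitrary state $\psi$ one applies the theorem with the generating state $\frac12(\Fi+\psi)$ in place of $\Fi$. If $(T_t)_{t\ge0}$ is a weak* continuous semigroup of Markov operators and $T:=\int_0^\infty e^{-t}T_t\,dt$, then $G_r(\omega T)=\int_0^\infty e^{-(1-r)t}\,\omega T_t\,dt$. So part (a) also gives a ratio limit theorem for resolvents in continuous time.

Part (a) is a statement about strong convergence of Abel means. We make no claim about the quotients of the partial sums $\sum_{n<L}\psi_n$ and $\sum_{n<L}\Fi_n$.
\end{rem}

\section{The Martin Algebra and the Poisson Integral}\label{sec:poisson}

\begin{defn}
We call $K(\psi)$ the \emph{Martin kernel} of $\psi\in\cD$. The \emph{Martin algebra} $\cM\subseteq\cA$ is the C$^*$-algebra generated by all Martin kernels. It contains $K(\Fi)=\Eins$.
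\end{defn}

The algebra $\cM$ is computed from the functionals $G_r\psi$ alone, without knowledge of any fixed point, and it carries the product of $\cA$. Nevertheless it determines the Poisson boundary.

\begin{thm}[\textbf{Poisson integral}]\label{thm:poisson}
Let $T$ be a Markov operator on a von Neumann algebra $\cA$ and $\Fi$ a generating state.
\begin{enumerate}[label=(\alph*)]
 \item The limit $\eta(x):=\lim_n\Fi(T^n(x))$ exists for all $x\in\cM$ and defines a state on the C$^*$-algebra $\cM$. Let $\pi$ be its GNS representation, and denote its normal extension to $\pi(\cM)''$ by $\eta$ again.
 \item There is a unique *-isomorphism $J:\pi(\cM)''\to(\FT,\diamond)$ with $J(\pi(x))=\lim_nT^n(x)$ for all $x\in\cM$.
 \item For $f\in\pi(\cM)''$ the fixed point $J(f)$ is determined by
 \[
  \psi\bigl(J(f)\bigr)=\eta\bigl(\pi(K(\psi))\circ f\bigr)\qquad(\psi\in\cD).
 \]
\end{enumerate}
\end{thm}

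\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:wiener} we have $\cM\subseteq\cW$. So $\partial:\cM\to\cB$ is a unital *-homomorphism, and (a) holds with $\eta(x)=\Fi_\cB(\partial x)$. We claim that $K_\cB(\cD)\subseteq\partial\cM$ is weak* dense in the self-adjoint part of $\cB$.

Let $\cC$ be the set of all $\psi_\cB$ such that $0\le\psi\le\Fi'$ for some finite convex combination $\Fi'$ of the $\Fi_n$. It is a convex subset of the order interval $[0,\Fi_\cB]$. Let $h\in\FT$ be self-adjoint with $\norm h\le1$, and let $\beta>\sup\{\omega(h)\mid\omega\in\cC\}$ and $A\ge2$. Lemma~\ref{lem:duality}, applied with $r=0$ to $\Fi S_L$, gives $0\le y_L\le A\Eins$ with $\Fi S_L(y_L)<\beta$ and $h\le y_L+\frac2A\Eins$. A weak* cluster point $y$ of $S_L(y_L)$ is a positive fixed point with $\Fi(y)\le\beta$ and $h\le y+\frac2A\Eins$. Hence $\omega(h)\le\beta+\frac2A$ for all $\omega\in[0,\Fi_\cB]$. By the Hahn-Banach theorem $\cC$ is norm dense in $[0,\Fi_\cB]$.

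On this interval the bounded map $\omega\mapsto\omega/\Fi_\cB$ is norm-to-weak* continuous by \eqref{eq:sym}. So the weak* closure of $K_\cB(\cD)$ contains $\omega/\Fi_\cB$ whenever $\pm\omega\le c\Fi_\cB$ for some $c$. Now let $b\in\cB$ be self-adjoint and entire analytic for the modular group of $\Fi_\cB$. Then $\Fi_\cB(b\diamond\,\cdot\,\diamond b)$ is dominated by a multiple of $\Fi_\cB$ (cf.\ \cite[Sec.\,VIII.3]{tak}). The functional $\omega(h):=\frac12\Fi_\cB(b\diamond h+h\diamond b)$ satisfies $\pm2\omega\le\Fi_\cB+\Fi_\cB(b\diamond\,\cdot\,\diamond b)$ and $\omega/\Fi_\cB=b$. Since such elements $b$ are weak* dense in the self-adjoint part of $\cB$, the claim follows.

Let $\pi_\cB$ be the GNS representation of $\cB$ for $\Fi_\cB$, which is normal and faithful. By the claim its cyclic vector is cyclic for $\pi_\cB(\partial\cM)$, and $\pi_\cB(\partial\cM)''=\pi_\cB(\cB)$. So we may take $\pi=\pi_\cB\partial$, and $J:=\pi_\cB^{-1}$ satisfies (b). It is unique because *-isomorphisms of von Neumann algebras are normal. Finally, $J(\pi(K(\psi)))=\psi_\cB/\Fi_\cB$, and (c) is the defining equation of this quotient.
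\end{proof}

Suppose that $T$ is weak* mean ergodic. Then $p:=\ptr^\bot$ is the maximal positive recurrent projection \cite[Prop.\,8.5]{gk}, and the Poisson integral $J_T$ of \cite[Thm.\,8.3]{gk} is the inverse of $\FT\ni h\mapsto php$. By Theorem~\ref{thm:wiener}(b) we have $J(\pi(x))=J_T(pxp)$ for $x\in\cM$. In this sense Theorem~\ref{thm:poisson} extends that construction to all Markov operators.

We first check that our kernel agrees with the known one in the presence of a central Green function.

\begin{exmp}
Let $\cA$ be a product of matrix algebras with a faithful normal semifinite weight $\chi$. Suppose that $\chi(xT^n(y))=\chi(\check T^n(x)y)$ for a second Markov operator $\check T$, all $n$, and all finitely supported $x,y$. Suppose also that $\Fi=\chi(e\,\cdot\,)$ for a finitely supported projection $e$ such that all $\check T^n(e)$, $n\ge0$, are central. This is the situation of \cite{nt}. Put $\check G_r:=\sum_nr^n\check T^n$. For self-adjoint finitely supported $x$ and $\psi:=\chi(x\circ\,\cdot\,)$ we have $G_r\psi=\chi(\check G_r(x)\circ\,\cdot\,)$ and $\mu_r=\chi(\check G_r(e)\,\cdot\,)$ on each matrix block. Hence $K_r(\psi)=\check G_r(x)\check G_r(e)^{-1}$, and in the transient case $K(\psi)$ is the kernel defined in \cite{nt}.
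\end{exmp}

Next comes a null recurrent operator on $\BH$, which complements \cite[Ex.\,5.11]{gk}.

\begin{exmp}
Let $T(x)=v^*xv$ on $\BH$, where $v$ is a unitary with a cyclic vector and purely singular continuous spectrum. Then $\FT=\{v\}''$, and there is no stationary state. If $e$ is a $T$-summable projection and $\zeta\in e\hrH$ a unit vector, then $\sum_n|\skal{v^n\zeta}{\zeta}|^2\le\sum_n\skal{T^n(e)\zeta}{\zeta}<\infty$. The spectral measure of $\zeta$ would then be absolutely continuous. Hence $\ptr=0$. For faithful $\Fi$ and $0\le\psi\le c\Fi$, Corollary~\ref{cor:recurrent} shows that $G_r\psi/G_r\Fi$ converges strongly to $f(v)$, where $f$ is the density of the spectral distribution of $v$ under $\psi$ with respect to the one under $\Fi$.
\end{exmp}

The last example shows that the linear quotient in Theorem~\ref{thm:main} cannot be replaced by the symmetric one. A related obstruction is known for decreasing families of generalized conditional expectations (cf.\ \cite{ht}).

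\begin{exmp}\label{exmp:symmetric}
Let $\cA:=\ell^\infty(\NN_0;M_2)$, and let $\frac\pi4=\theta_0>\theta_1>\cdots$ decrease to $0$. Put $e_n^\pm:=(\cos\theta_n,\pm\sin\theta_n)$, and choose unit vectors $f_n^\pm\in\CC^2$ with $\skal{f_n^+}{f_n^-}=\cos2\theta_n/\cos2\theta_{n+1}$. Then $V_ne_n^\pm:=e_{n+1}^\pm\otimes f_n^\pm$ defines isometries, and
\[
 T(x)_n:=V_n^*(x_{n+1}\otimes\Eins)V_n
\]
is a Markov operator. For $h\in\FT$, $N>n$, and signs $\alpha,\beta$ we have
\[
 \skal{h_ne_n^\alpha}{e_n^\beta}=\skal{h_Ne_N^\alpha}{e_N^\beta}\,\frac{\skal{e_n^\alpha}{e_n^\beta}}{\skal{e_N^\alpha}{e_N^\beta}} .
\]
Since $e_N^\pm\to(1,0)$, it follows that $\FT=\CC\Eins$.

Let $\psi^\pm(x):=\frac12\skal{x_0e_0^\pm}{e_0^\pm}$ and $\Fi:=\psi^++\psi^-$. On the $n$th block, $G_r\Fi$ has the density $r^n\rho_n$ with $\rho_n=\operatorname{diag}(\cos^2\theta_n,\sin^2\theta_n)$. The density of $G_r\psi^+$ is $r^n\sigma_n$, where $\sigma_n$ is one half of the projection onto $\CC e_n^+$. The two quotients are
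\[
 K(\psi^+)_n=\frac12\begin{pmatrix}1&\sin2\theta_n\\ \sin2\theta_n&1\end{pmatrix},\qquad
 x_n:=\rho_n^{-1/2}\sigma_n\rho_n^{-1/2}=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The element $(K(\psi^+)-\frac12\Eins)^2=(\frac14\sin^2(2\theta_n)\,\Eins)_n$ is a potential, in accordance with Theorem~\ref{thm:main}. On the other hand, $\Fi_n(|x-\lambda\Eins|^2)=\frac12(|\lambda|^2+|1-\lambda|^2)\ge\frac14$ for all $n$ and all $\lambda\in\CC$. So the symmetric quotient $x$ has no boundary value, not even in the quadratic mean.
\end{exmp}

\end{document}
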